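\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemmaa}{Lemma}
\renewcommand{\thelemmaa}{\Alph{lemmaa}}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{assumption}{Assumption}

\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Distribution-free diagnostics for conditional discrete response models that dominate randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies specification tests for the distribution of a discrete response given covariates and its entire past. The tests of Kheifets and Velasco (2017), based on a nonrandomized probability integral transform, have model dependent limits and require a bootstrap. We orthonormalize the transform and obtain a process that converges to a standard Brownian bridge. Any root-$T$ consistent estimator can be used after rounding, and the only condition on dependence is stationarity and ergodicity under the null. The resulting test can be made to detect every square integrable local alternative that is not tangent to the model and every fixed stationary ergodic alternative. We also settle the comparison with tests based on jittered data. Averaging out the jitter does not give a power ordering: the local power can fall from almost one to almost the nominal level. After orthonormalization the ordering holds for Cram\'er-von Mises statistics, at every level and with unchanged critical values. Finally, for any norm of a jittered process with the usual Gaussian limit, we construct a test that depends only on the data, has the same asymptotic size, and is strictly more powerful in every nontangent direction.
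\end{abstract}

\section{INTRODUCTION}

Ordered choice and count data models describe a discrete variable through its distribution given covariates and, in time series, given its own history. Likelihood inference and probability forecasts rely on the whole of this distribution. A good diagnostic should therefore react to any departure from it, have critical values that are easy to obtain, and lose no power through artificial noise.

The data are $\{Y_t,X_t'\}_{t=1}^T$, where $Y_t$ takes values in $\{1,\ldots,K\}$, $K\ge2$, or in the positive integers. Put $\Omega_t=\{X_t,Y_{t-1},X_{t-1},\ldots\}$. The model specifies positive probabilities $f_{t,\theta}(k)=f_\theta(k\mid\Omega_t)$, with cdf $F_{t,\theta}$, and the hypothesis of interest is
\[
H_0:\ Y_t\mid\Omega_t\sim F_{t,\theta_0}\quad\text{for some }\theta_0\in\Theta\subset\mathbb R^m .
\]

\begin{Example}[Dynamic ordered choice]
Here $Y_t=k$ when $\tau_{k-1}<X_t'\beta+\rho Y_{t-1}+\varepsilon_t\le\tau_k$, with normal or logistic $\varepsilon_t$; see Basu and de Jong (2007).
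\end{Example}

\begin{Example}[Poisson autoregression]
Here $Y_t^*=Y_t-1$ is conditionally Poisson with mean $\lambda_t=\alpha_0+\alpha_1\lambda_{t-1}+\rho Y^*_{t-1}$, where the coefficients are positive and $\alpha_1+\rho<1$.
\end{Example}

Let $V_t$ be iid uniform jitters, independent of the data. The randomized probability integral transform (PIT) and its nonrandomized version are
\[
U_t^r(\theta):=F_{t,\theta}(Y_t-1)+V_tf_{t,\theta}(Y_t),\qquad
I_{t,\theta}(u):=\Pr\left(U_t^r(\theta)\le u\mid\text{data}\right).
\]
Under $H_0$ the $U_t^r=U_t^r(\theta_0)$ are iid uniform. Kheifets and Velasco (2013) base tests on
\begin{align*}
R_{1T}(u)&:=T^{-1/2}\sum_{t}\left(\ind{U_t^r\le u}-u\right),\\
R_{2T}(u)&:=(T-1)^{-1/2}\sum_{t\ge2}\left(\ind{U_t^r\le u_1}\ind{U_{t-1}^r\le u_2}-u_1u_2\right).
\end{align*}
Kheifets and Velasco (2017), henceforth KV, replace the indicators by $I_{t,\theta_0}$, which gives processes $S_{1T}$ and $S_{2T}$. Their main results, Theorems 1 and 2, are Gaussian limits for these processes with estimated parameters under local alternatives.

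Four issues remain. First, the limits depend on the model, the parameter and the estimator, and the bootstrap that KV use excludes feedback from $Y_t$ to future covariates. Second, several laws of large numbers (LLN) are assumed under the local alternatives, and KV remark that they know of no such result for Example 2. Third, the processes check only particular implications of $H_0$, and conditioning on the infinite past is set aside. Fourth, the analytical argument that the nonrandomized tests are more powerful is an ordering of variances.

We address all four. Theorem \ref{thm:main} gives a nonrandomized process with a Brownian bridge limit, under assumptions made only on the null, and a test that is omnibus with respect to the infinite past. Proposition \ref{prop:counter} shows that tests based on $S_{1T}$ do not dominate those based on $R_{1T}$. Theorem \ref{thm:quad} shows that the new quadratic statistics do dominate their randomized counterparts. Theorem \ref{thm:all} extends domination, by a different construction, to Kolmogorov-Smirnov and other norms with estimated parameters.

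Distribution-free tests based on unitary transformations are due to Khmaladze (2013, 2016, 2017) for independent observations, including discrete and conditional distributions. They have been developed for smooth tests by Zhang and Algeri (2025) and for point processes in large populations by Can, Khmaladze and Laeven (2026). The test of Martin et al.\ (2026) for ergodic Markov models has parameter dependent critical values. Ghoudi, Nasri and R\'emillard (2024) obtain parameter-free limits with the randomized PIT for a different hypothesis, independence between series.

Several of our tools are known. Components of quadratic statistics go back to Durbin and Knott (1972). Projection against scores is used by Wooldridge (1990) and Bickel, Ritov and Stoker (2006), and Gram-Schmidt bases for discrete distributions by Mukhopadhyay and Parzen (2014). Infinitely many lags enter the conditional mean test of de Jong (1996). We also use an inequality of Mathew and Nordstr\"om (1997), the conditional improvement of tests in Matthes and Truax (1967), and the power enhancement idea of Fan, Liao and Yao (2015). To our knowledge, the limit theorem for infinitely many estimated components under ergodicity alone and the power comparisons are new.

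Section 2 examines the effect of noise on power. Section 3 introduces the new process and derives its limit. Section 4 contains the domination results and Section 5 concludes. Proofs are collected in the Appendix.

\section{NOISE AND POWER}

Since $S_{1T}=\E[R_{1T}\mid\text{data}]$, the two processes have the same mean and $S_{1T}$ has the smaller variance. This does not order the tests, even for iid data with a known distribution $F$ on a finite set. Consider the local alternatives of KV,
\begin{equation}\label{eq:mix}
Y_t\sim(1-\delta T^{-1/2})F+\delta T^{-1/2}H,
\end{equation}
and give each test its own asymptotic critical value of level $\alpha$.

\begin{proposition}\label{prop:counter}
\begin{enumerate}[(i)]
\item For every $\alpha\in(0,1)$ and $\varepsilon>0$ there are $F$, $H$ and $\delta$ such that the limiting power of the test based on $\sup|S_{1T}|$ is below $\alpha+\varepsilon$, while that of the test based on $\sup|R_{1T}|$ is above $1-\varepsilon$.
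\item For every $M$ there are $\alpha$, $F$, $H$ and $\delta$ such that the limiting power of the test based on $\int R_{1T}^2$ is more than $M$ times that of the test based on $\int S_{1T}^2$.
\end{enumerate}
\end{proposition}

The proof includes an example with three categories where, at the $5\%$ level, the two Kolmogorov-Smirnov tests have power close to $5\%$ and above $15\%$, respectively. Averaging reduces the variance by different amounts in different directions, and a fixed norm gives too little weight to the directions that have become most precise. This suggests restandardizing after averaging.

\section{AN ORTHONORMALIZED NONRANDOMIZED PROCESS}

Write $r_{t,\theta}(k):=f_{t,\theta}(k)^{1/2}$, let a dot denote differentiation in $\theta$, and let $s_{t,\theta}:=2\dot r_{t,\theta}/r_{t,\theta}$ be the score. Expectations refer to the null law $P_0$ unless stated otherwise. We omit the subscript $\theta$ when it equals $\theta_0$, and the argument $k$ when it equals $Y_t$.

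\begin{assumption}\label{as:model}
\begin{enumerate}[(A)]
\item $\Theta$ is compact and $f_{t,\theta}(k)$ is continuous in $\theta$. Under $H_0$, $\theta_0$ is an interior point and $\{Y_t,X_t\}_{t\in\mathbb Z}$ is stationary and ergodic.
\item On a ball around $\theta_0$, $r_{t,\theta}(k)$ is continuously differentiable and, for some $\kappa\in(0,2]$,
\[
\E\sum_k\|\dot r_{t,\theta}(k)-\dot r_{t,\theta'}(k)\|^2\le C\|\theta-\theta'\|^\kappa .
\]
The matrix $\E[s_ts_t']$ is finite and nonsingular.
\item The estimator $\hat\theta_T\in\Theta$ satisfies $T^{1/2}(\hat\theta_T-\theta_0)=O_p(1)$ under $H_0$. With probability tending to one it lies on the grid $c_0T^{-1/2}\mathbb Z^m$, for a fixed $c_0>0$.
\end{enumerate}
\end{assumption}

The rounding in (C) is Le Cam's device and can be applied to any root-$T$ consistent estimator. We need no expansion of the estimator, no mixing rate and no exogeneity of $X_t$. A fully specified null corresponds to $m=0$. Like KV, we treat $f_{t,\theta}$ as computable from the sample and do not study truncation of $\Omega_t$. The examples are discussed in Section 6.3.

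Let $\cH$ be the Hilbert space of square integrable variables $\psi_t=\psi(Y_t,\Omega_t)$ with $\E[\psi_t\mid\Omega_t]=0$, with inner product $\ip{\psi}{\psi'}=\E[\psi_t\psi'_t]$. Let $\cS\subset\cH$ be the span of the scores. Let $\cH^r\supset\cH$ be the corresponding space of variables that may also depend on $V_t,V_{t-1},\ldots$, and have mean zero given $\Omega_t$ and the past jitters. Averaging over the jitters, $\xi\mapsto\bar\xi$, is the orthogonal projection of $\cH^r$ onto $\cH$. Put $W_T(\xi):=T^{-1/2}\sum_{t=1}^T\xi_t$.

A \emph{test function} is a variable of the form
\[
e_{t,\theta}=\phi\left(U_t^r(\theta),\ldots,U_{t-p}^r(\theta)\right)w(\Omega_t),
\]
where $\phi$ is Lipschitz and integrates to zero in its first argument, and $w$ is bounded and involves at most $p$ lags. Its average is a functional of the nonrandomized transform,
\[
\bar e_{t,\theta}=w(\Omega_t)\int\phi(u_0,\ldots,u_p)\,dI_{t,\theta}(u_0)\cdots dI_{t-p,\theta}(u_p).
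\]
We write $\bar e_{t,\theta}(k)$ for its value when $Y_t=k$. In computations it is set to zero for $t\le p$. For instance, with $e_{j,t}=\sqrt2\cos(\pi jU_t^r)$, $W_T(\bar e_j)$ is $\pi j$ times the $j$th sine coefficient of $S_{1T}$.

The researcher chooses a list of test functions $e_1,e_2,\ldots$. We also fix an enumeration $d_1,d_2,\ldots$ of the functions $\cos(\pi lU_t^r(\theta))w(\Omega_t)$, where $l\ge1$ and $w$ is the cosine or sine of a rational linear combination of finitely many coordinates of $\Omega_t$. A list that contains every $d_i$ is called \emph{complete}.

Take $n=n_T\to\infty$ with $n/T\to0$, and define the pilot inner product
\[
\ip{\psi}{\psi'}_n:=\frac1n\sum_{t=1}^n\sum_k\psi_{t,\hat\theta_T}(k)\,\psi'_{t,\hat\theta_T}(k)\,f_{t,\hat\theta_T}(k).
\]
The components $Z_{jT}$ are computed as follows, with all functions evaluated at $\hat\theta_T$.

\begin{enumerate}
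\item Start from the span of the scores. If their pilot Gram matrix is undefined or singular, set all components to zero.
\item At step $j=1,\ldots,n$, go through $\bar e_j,\bar d_1,\ldots,\bar d_n$ in this order. Select the first function whose residual from projection on the current span has squared norm above $1/\log n$. Let $\hat g_j$ be the normalized residual and add it to the span. If no function qualifies, let $\hat g_j=0$.
\item Set $Z_{jT}:=T^{-1/2}\sum_{t>n}\hat g_{j,t}$ if
\begin{equation}\label{eq:guard}
\begin{split}
&\frac1T\sum_{t>n}\sum_k\hat g_{j,t}(k)^2f_{t,\hat\theta_T}(k)\le2,\\
&\frac1T\sum_{t>n}\sum_k\hat g_{j,t}(k)^2\,\ind{|\hat g_{j,t}(k)|>T^{1/2}}f_{t,\hat\theta_T}(k)\le\frac1j ,
\end{split}
\end{equation}
and $Z_{jT}:=0$ otherwise. For $j>n$, $Z_{jT}:=0$.
\end{enumerate}

The $\bar d_i$ in step 2 replace functions that have become redundant after averaging, which is common with discrete data. Condition (\ref{eq:guard}) is asymptotically inactive for each fixed $j$, and serves to control the remote components.

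Let $g_1,g_2,\ldots$ be the result of steps 1 and 2 in $\cH$, with threshold zero and no limit on the number of candidates. By Lemma \ref{lem:basic}(i) in the Appendix this procedure never stops. The $g_j$ are orthonormal and orthogonal to $\cS$, and
\begin{equation}\label{eq:flag}
\bar e_1,\ldots,\bar e_k\in\cS\oplus\operatorname{span}(g_1,\ldots,g_k)\qquad\text{for all }k.
\end{equation}

For $j=2^l+i$ with $0\le i<2^l$, let $\Lambda_j$ be the tent function on $[i2^{-l},(i+1)2^{-l}]$ of height $2^{-l/2-1}$. If $\zeta_j$ are iid standard normal, then $B:=\sum_j\zeta_j\Lambda_j$ is a standard Brownian bridge. Given summable weights $\omega_1\ge\omega_2\ge\cdots>0$, our statistics are
\[
\hat B_T(u):=\sum_jZ_{jT}\Lambda_j(u),\qquad Q_T:=\sum_j\omega_jZ_{jT}^2 .
\]
For fixed alternatives we also use
\[
\Delta_T:=\sum_{i\le T}2^{-i}\Big(T^{-1/2}\sum_{t=1}^T\bar d_{i,t,\hat\theta_T}\Big)^2 .
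\]

\subsection{Local Alternatives}

For $h\in\cH$, the hypothesis $H_{1T}(h)$ states that $Y_t$, $1\le t\le T$, has conditional probabilities $p_{T,t}(k)=p_T(k\mid\Omega_t)$ such that
\begin{equation}\label{eq:dqm}
\E\sum_k\Big\{T^{1/2}\big(p_{T,t}(k)^{1/2}-r_t(k)\big)-\tfrac12h(k,\Omega_t)r_t(k)\Big\}^2\to0 .
\end{equation}
The law of $\Omega_1$, and that of each $X_{t+1}$ given the past, are as under $P_0$. The null is included with $h=0$. By dominated convergence, the mixtures of KV,
\[
p_{T,t}=(1-\delta T^{-1/2})f_t+\delta T^{-1/2}q(\cdot\mid\Omega_t),
\]
satisfy (\ref{eq:dqm}) whenever $h=\delta(q/f_t-1)$ is square integrable. Directions $h\in\cS$ are \emph{tangent} to the model: they are the directions of the null sequences $\theta_0+T^{-1/2}b$.

\begin{lemma}\label{lem:lan}
Suppose Assumption \ref{as:model}(A) holds. The laws under $H_{1T}(h)$ and $H_0$ are mutually contiguous. Under $H_{1T}(h)$, the variables $W_T(\xi)$, $\xi\in\cH^r$, converge in finite-dimensional distribution to a Gaussian process with mean $\ip{h}{\xi}$ and covariance $\ip{\xi}{\xi'}$.
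\end{lemma}

Thus every LLN in probability that holds under the null also holds under these alternatives, and none has to be assumed.

\subsection{Parameter Estimation Effect}

Neither the estimation of $\theta_0$ nor that of the inner product affects the components to first order.

\begin{lemma}\label{lem:exp}
Suppose Assumption \ref{as:model} holds. Under $H_{1T}(h)$, $Z_{jT}=W_T(g_j)+o_p(1)$ for each $j$.
\end{lemma}

We can now state the main limit theorem.

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{as:model} holds, and let $\mu_j:=\ip{h}{g_j}$.
\begin{enumerate}[(i)]
\item Under $H_{1T}(h)$,
\[
\hat B_T\Rightarrow B+\sum_j\mu_j\Lambda_j\ \text{ in }C[0,1],\qquad
Q_T\to_d\sum_j\omega_j(\zeta_j+\mu_j)^2 .
\]
In particular, the null limits do not depend on the model, the parameter or the estimator.
\item If the list is complete, $\{g_j\}$ is an orthonormal basis of $\cH\ominus\cS$, and the level $\alpha$ test based on $Q_T$ has limiting power greater than $\alpha$ for every $h\notin\cS$.
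\item $\Pr(\Delta_T>\log T)$ tends to zero under every $H_{1T}(h)$. It tends to one under every stationary ergodic process that violates $H_0$, whatever the behaviour of $\hat\theta_T\in\Theta$.
\end{enumerate}
\end{theorem}

Hence $\sup|\hat B_T|$ is compared with the Kolmogorov table, and $Q_T$ with $\omega_j=(\pi j)^{-2}$ with the Cram\'er-von Mises table. By (iii), any test in this paper becomes consistent against all stationary ergodic alternatives if it also rejects when $\Delta_T>\log T$. Its asymptotic size and local power do not change.

The hypotheses of Theorem \ref{thm:main} and those of KV are not nested. Their high level conditions may cover nonstationary designs and mixtures that are not square integrable, while we require stationarity under the null and a finite information matrix.

\section{TESTS THAT DOMINATE RANDOMIZATION}

\subsection{Quadratic Statistics}

By (\ref{eq:flag}), the first $k$ nonrandomized components capture at least as much of any alternative as the first $k$ randomized ones. With decreasing weights this is enough to order the power functions.

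\begin{theorem}\label{thm:quad}
Suppose Assumption \ref{as:model} holds. Let $\xi_1,\xi_2,\ldots$ be orthonormal in $\cH^r$, with $\xi_j$ in the span of the scores and $e_1,\ldots,e_j$. Let $Q_T^r=\sum_j\omega_jW_T(\xi_j)^2+o_p(1)$ under $H_0$. Then $Q_T$ and $Q_T^r$ have the same null limit. If $h\perp\cS$, or if all $\xi_j\perp\cS$, then under $H_{1T}(h)$
\[
\lim_T\Pr(Q_T>c)\ \ge\ \lim_T\Pr(Q_T^r>c)\qquad\text{for every }c>0 .
\]
The inequality is strict if some $\ip{h}{\xi_j}\ne0$ and no nonzero finite linear combination of the $\xi_j$ belongs to $\cH$.
\end{theorem}

The theorem covers three cases of interest.

First, $\int R_{1T}^2=\sum_j(\pi j)^{-2}W_T(e_j)^2$ with $e_{j,t}=\sqrt2\cos(\pi jU_t^r)$, so we may take $\xi_j=e_j$. A nonzero combination of these cosines is not constant on any interval, and so depends on the jitter. Therefore $Q_T$ is strictly more powerful whenever the randomized test has a nonzero drift. For a fully specified null this holds for all $h$. Otherwise the comparison is with a randomized test that knows $\theta_0$, and $h\perp\cS$ says that $\theta_0$ is locally the best fitting parameter.

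Second, up to end terms, $R_{2T}(u)$ is the normalized sum of $\xi^0_u(U_t^r,U_{t-1}^r)$, where
\begin{equation}\label{eq:xi0}
\xi^0_u(x):=(\ind{x_1\le u_1}-u_1)\ind{x_2\le u_2}+u_1(\ind{x_1\le u_2}-u_2).
\end{equation}
The kernel $\int\xi_u^0(x)\xi_u^0(y)\,du$ is Lipschitz and does not depend on the model. Its eigenfunctions with positive eigenvalues are test functions. Taking them as $e_j=\xi_j$, with the eigenvalues as $\omega_j$, Mercer's theorem shows that $\int R_{2T}^2$ has the form of $Q_T^r$.

Third, the $\xi_j$ may be obtained by orthonormalizing any list against the scores in $\cH^r$. This gives the distribution-free randomized counterpart of $Q_T$, and the inequality then holds for all $h$. With a complete list, a single test is distribution-free, omnibus, and at least as powerful as this counterpart in every direction.

\subsection{General Statistics}

We now consider any test that rejects when $\eta(\hat R_T)>\hat c_T$, where $\hat R_T$ is a process computed from the data and the jitters. The jitters may be vectors, which covers the averages over $M$ replications studied by KV. In this subsection the $g_j$ come from a complete list.

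\begin{assumption}\label{as:rand}
Under $H_0$ the following hold.
\begin{enumerate}[(A)]
\item $\hat R_T$ is asymptotically tight in $\ell^\infty(\mathcal U)$, and for each $u\in\mathcal U$ there is $\xi_u\in\cH^r$ with $\hat R_T(u)=W_T(\xi_u)+o_p(1)$.
\item $\eta$ is a continuous seminorm, and $\hat c_T$ is a function of the data with $\hat c_T\to_pc>0$.
\item For each $j$ there is a function $\hat\beta_j$, computed from the data, that converges uniformly in probability to $\beta_j(u):=\ip{\xi_u}{g_j}$.
\end{enumerate}
\end{assumption}

We take the values of $\eta$ below to be measurable, as they are for the empirical processes considered here. Kheifets and Velasco (2013, Section 3) derive (A), and (B) for bootstrap critical values, for $R_{1T}$ and $R_{2T}$ with estimated parameters. Section 6.3 verifies (C) for these processes under maximum likelihood estimation. The limit of $\hat R_T$ is $S+N$, where $S$ and $N$ are independent Gaussian processes generated by $\bar\xi_u$ and $\xi_u-\bar\xi_u$. We say that \emph{the noise matters} if $\Pr(\eta(N)>0)>0$. This is the case for the Kolmogorov-Smirnov and Cram\'er-von Mises norms of $R_{1T}$ and $R_{2T}$.

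Let $\Pr^*$ denote probability over the jitters, given the data, and define
\[
a_T:={\Pr}^*\{\eta(\hat R_T)\le\hat c_T\},\qquad
a_{jT}(z):={\Pr}^*\{\eta(\hat R_T+(z-Z_{jT})\hat\beta_j)\le\hat c_T\}.
\]
Let $\Phi$ be the standard normal cdf and $m_{jT}:=\int a_{jT}\,d\Phi$. Let $J_{jT}$ be the interval whose indicator has the same mass and first moment as $a_{jT}$ under $\Phi$; it exists by Lemma \ref{lem:int}. Put
\begin{align*}
A_T&:=a_T+\sum_{j\le n}2^{-j}m_{jT}\left(\ind{Z_{jT}\in J_{jT}}-a_T\right)\in[0,1],\\
Z_{0T}&:=T^{-1/2}\Big(\sum_{n<t\le T/2}\hat g_{1,t}-\sum_{t>T/2}\hat g_{1,t}\Big).
\end{align*}
The \emph{rearranged test} rejects when $2\Phi(|Z_{0T}|)-1>A_T$. Its decision is a function of the data alone.

\begin{theorem}\label{thm:all}
Suppose Assumptions \ref{as:model} and \ref{as:rand} hold and the noise matters. Under $H_{1T}(h)$, the limiting rejection probability of the rearranged test equals that of the randomized test if $h\in\cS$, in particular under $H_0$. It is strictly larger for every $h\notin\cS$.
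\end{theorem}

The gain includes directions in which the randomized test has no power beyond its size. All of it comes from $A_T$. The stability statistic $Z_{0T}$ is asymptotically uninformative about $H_{1T}(h)$, and only converts $A_T$ into a decision without an external random draw. The tests of Theorems \ref{thm:main} and \ref{thm:quad} use no device of this kind.

\section{CONCLUSIONS}

Orthonormalizing the nonrandomized PIT gives specification tests for discrete response models with tabulated critical values and with power against misspecification at any lag. It also yields a power ordering over randomized quadratic tests, which averaging alone does not. More generally, a randomized test based on a norm can be strictly improved in all nontangent directions at once. The results are asymptotic, and we make no claim that the new tests dominate those based on $S_{1T}$ and $S_{2T}$. The choice of the pilot size and the behaviour in small samples remain to be studied.

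\section{APPENDIX}

\subsection{Auxiliary results}

We use the martingale central limit theorem and Rosenthal's inequality (Hall and Heyde, 1980, Corollary 3.1 and Theorem 2.12), and Le Cam's first and third lemmas (van der Vaart, 1998, Chapter 6). We also use the fact that weak convergence follows from that of approximations whose error is uniformly small in probability (Billingsley, 1999, Theorem 3.2).

Write $\E_t=\E[\cdot\mid\Omega_t]$. Let $x_{T,t}=x_T(Y_t,\Omega_t)$ and $x_t=x(Y_t,\Omega_t)$. Three elementary facts are used repeatedly under $P_0$.

\begin{enumerate}[(F1)]
\item If $x_t$ is integrable and $\E|x_{T,t}-x_t|\to0$, then averages of $x_{T,t}$ and of $\E_tx_{T,t}$ over blocks of increasing length converge in probability to $\E x_t$. This follows from the mean ergodic theorem.
\item If $\E x_{T,t}^2\to0$, then $T^{-1/2}\sum(x_{T,t}-\E_tx_{T,t})=o_p(1)$ for sums over any block within $1,\ldots,T$.
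\item A ball of radius $MT^{-1/2}$ contains a bounded number of grid points. So a statistic evaluated at $\hat\theta_T$ is $o_p(1)$ if this holds along every nonrandom sequence $\theta_T=\theta_0+T^{-1/2}b_T$ with $b_T$ bounded. Passing to subsequences, we may take $b_T\to b$.
\end{enumerate}

Below, $\theta_T$ always denotes such a sequence, and $P_{\theta_T}$ is the law obtained with $p_{T,t}=f_{t,\theta_T}$.

\begin{lemmaa}\label{lem:basic}
Suppose Assumption \ref{as:model} holds. Let $\psi$ be a component of the score or an averaged test function.
\begin{enumerate}[(i)]
\item $\cH$ is infinite dimensional and the $\bar d_i$ span a dense subspace. Under any law, if $\E\bar d_{i,t,\theta}=0$ for all $i$, then $Y_t\mid\Omega_t\sim F_{t,\theta}$.
\item For $\theta$ near $\theta_0$, $\sum_k\psi_{t,\theta}(k)f_{t,\theta}(k)=0$ a.s.\ and
\[
\E\sum_k\{\psi_{t,\theta}(k)r_{t,\theta}(k)-\psi_t(k)r_t(k)\}^2\le C\|\theta-\theta_0\|^\kappa .
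\]
Moreover, $f_{t,\theta_T}$ satisfies (\ref{eq:dqm}) with $h=b's$.
\item For sums over a block of length $(\tau+o(1))T$, $\tau>0$, under $P_0$,
\[
T^{-1/2}\sum(\psi_{t,\theta_T}-\psi_t)=-\tau\ip{\psi}{b's}+o_p(1).
\]
\end{enumerate}
\end{lemmaa}

The next lemma is a version for infinite sums, with strictness, of the inequality of Mathew and Nordstr\"om (1997).

\begin{lemmaa}\label{lem:major}
Let $\mu,\nu\in\ell_2$ satisfy $\sum_{j\le k}\mu_j^2\ge\sum_{j\le k}\nu_j^2$ for all $k$. Then for every $c>0$,
\[
\Pr\Big(\sum_j\omega_j(\zeta_j+\mu_j)^2>c\Big)\ge\Pr\Big(\sum_j\omega_j(\zeta_j+\nu_j)^2>c\Big).
\]
The inequality is strict if the partial sums differ for all large $k$.
\end{lemmaa}

\begin{lemmaa}\label{lem:int}
Let $a:\mathbb R\to[0,1]$ be measurable, $m=\int a\,d\Phi$ and $m'=\int za(z)\,d\Phi(z)$. There is a unique open interval $J=J(m,m')$, possibly empty or unbounded, whose indicator has the same two moments. The map $(z,m,m')\mapsto m\ind{z\in J}$ is continuous except where $z$ is an endpoint of $J$. For every $\mu$,
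\[
\int\left(a(z)-\ind{z\in J}\right)d\Phi(z-\mu)\ge0 .
\]
Equality holds if $\mu=0$. The inequality is strict if $\mu\ne0$ and $0<a<1$ on a set of positive measure.
\end{lemmaa}

\subsection{Proofs}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:counter}}]
Call the values $F(k)$ knots, and let $\mathcal L$ denote linear interpolation between knots. Then $S_{1T}=\mathcal LR_{1T}$. Under (\ref{eq:mix}) the $U_t^r$ are iid with cdf $u+T^{-1/2}D(u)$, where $D$ is linear between knots and $D(F(k))=\delta(H(k)-F(k))$. Hence
\[
R_{1T}\Rightarrow B+D,\qquad S_{1T}\Rightarrow\mathcal LB+D .
\]
Any such $D$ with $D(0)=D(1)=0$ is obtained by taking $\delta$ large.

\textbf{(i)} Let $c$ be the $1-\alpha$ quantile of $\sup|B|$, and let $d=c-\rho^2$ for a small $\rho>0$. The Kolmogorov density is positive at $c$, while $\Pr(\sup_{u\ge1-\rho}|B(u)|>c/2)=o(\rho^2)$. So for small $\rho$, $\Pr(\sup_{u\le1-\rho}|B(u)|>d)>\alpha$. Choose knots $u_1<\cdots<u_{K-2}=1-\rho$ so finely that the $1-\alpha$ quantile $c'$ of $\max_k|B(u_k)|$ exceeds $d$. Add the knot $1-\gamma$, with $\gamma<\rho$. Let $D$ vanish on $[0,1-\rho]$ and let $D(1-\gamma)=d$.

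As $\gamma\to0$, the critical value of the nonrandomized test tends to $c'$. Its limit statistic under the alternative tends to $\max(\max_k|B(u_k)|,d)$. Since $d<c'$, its power tends to $\alpha$.

On $[0,1-\gamma]$ we have $D(u)\ge\ell(u):=d(u-1+\rho)/\rho$. By the formula for the crossing of a line by a Brownian bridge, the lower limit of the power of the randomized test is at least
\[
\Pr(B(u)>c-\ell(u)\text{ for some }u<1)=e^{-2(c-\ell(0))(c-\ell(1))}\ge e^{-2c\rho}.
\]
Now take $\rho$ small and then $\gamma$ small.

For the example in the text, let $\alpha=0.05$ and use the knots $1/2$ and $1-\gamma$ with $d=0.95$. Then $c'=0.98$, $c=1.358$, and the crossing probability is $\exp(-2\times2.308\times0.408)>0.15$.

\textbf{(ii)} Use the knots $1/2$ and $1-\gamma$, with $D(1/2)=-1/4$ and $D(1-\gamma)=1$. Let $\Lambda(u)=1-|2u-1|$. As $\gamma\to0$, in $L_2$,
\[
\mathcal LB\to B(1/2)\Lambda,\qquad D\to D_0:=(2u-1)^+-\Lambda/4 .
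\]
Direct integration gives $\int D_0\Lambda=0$ and $\delta_1:=\sqrt2\int D_0(u)\sin(\pi u)\,du=\sqrt2(\pi-3)/\pi^2>0$.

The power of the nonrandomized test thus tends to $\Pr(\zeta_1^2/12+\int D_0^2>c')$, where $\Pr(\zeta_1^2/12>c')=\alpha$. This is $O(\alpha)$ as $\alpha\to0$.

Let $c$ be the critical value of the randomized test. The limit of its power is at least $\Pr(\zeta_1>\pi(c^{1/2}-\delta_1))$. Using $\Pr(\zeta_1^2>x)\le e^{-x/2}$ conditionally on $\zeta_2,\zeta_3,\ldots$,
\[
\alpha=\Pr\Big(\sum_j\zeta_j^2/j^2>\pi^2c\Big)\le e^{-\pi^2c/2}\prod_{j\ge2}(1-j^{-2})^{-1/2}=\sqrt2\,e^{-\pi^2c/2}.
\]
The ratio of this power to $\alpha$ therefore diverges as $\alpha\to0$. Take $\alpha$ small and then $\gamma$ small.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:lan}}]
Let $D_t:=2\{p_{T,t}(Y_t)^{1/2}/r_t(Y_t)-1\}$. Condition (\ref{eq:dqm}) says that $\E(T^{1/2}D_t-h_t)^2\to0$. Hence, under $P_0$, $\max_t|D_t|=o_p(1)$, and by (F1) both $\sum D_t^2$ and $\sum\E_tD_t^2$ converge to $\|h\|^2$. Since $\E_t(1+D_t/2)^2=1$, we have $\E_tD_t=-\E_tD_t^2/4$. By (F2) the log likelihood ratio is
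\[
2\sum_t\log(1+D_t/2)=\sum_tD_t-\tfrac14\sum_tD_t^2+o_p(1)=W_T(h)-\tfrac12\|h\|^2+o_p(1).
\]
The data and the iid jitters are jointly stationary and ergodic. The martingale central limit theorem and Le Cam's lemmas complete the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:basic}}]
\textbf{(i)} Let $x_t(k)$ be $\Omega_t$-measurable, with $\E\sum_k|x_t(k)|f_{t,\theta}(k)<\infty$ and $\sum_kx_t(k)f_{t,\theta}(k)=0$. Suppose that $\E\sum_kx_t(k)\bar d_{i,t,\theta}(k)f_{t,\theta}(k)=0$ for all $i$. The inner sum equals
\[
w(\Omega_t)\int_0^1x_t(F_{t,\theta}^{-1}(u))\cos(\pi lu)\,du .
\]
By uniqueness of Fourier transforms, the integral has zero mean given any finite set of coordinates of $\Omega_t$. By martingale convergence it vanishes a.s. This holds for all $l\ge1$, and also for $l=0$, so $x_t=0$ a.s.

Taking $x_t\in\cH$ proves density. Taking $x_t(k)=\Pr(Y_t=k\mid\Omega_t)/f_{t,\theta}(k)-1$ proves the last claim. Finally, the variables
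\[
(\ind{Y_t=1}-f_t(1))\,\ind{Y_{t-1}=\cdots=Y_{t-j}=1,\ Y_{t-j-1}=2},\qquad j\ge1,
\]
are nonzero and orthogonal in $\cH$.

\textbf{(ii)} By Assumption \ref{as:model}(B) and the fundamental theorem of calculus, $\theta\mapsto r_{t,\theta}$ is Fr\'echet differentiable near $\theta_0$ in the norm $(\E\sum_k(\cdot)^2)^{1/2}$. This gives (\ref{eq:dqm}) for $f_{t,\theta_T}$. Differentiating $\sum_kr_{t,\theta}(k)^2=1$ shows that the score is centered. The bound for the score is assumed, because $s_{t,\theta}r_{t,\theta}=2\dot r_{t,\theta}$.

An averaged test function is centered because $U_t^r(\theta)$ is uniform when $Y_t\sim F_{t,\theta}$. It is bounded, and for all values of $Y_t$ and $V_t$,
\[
|U_t^r(\theta)-U_t^r(\theta_0)|\le\sum_k|f_{t,\theta}(k)-f_t(k)|\le2\Big(\sum_k\{r_{t,\theta}(k)-r_t(k)\}^2\Big)^{1/2}.
\]
The right side has second moment $O(\|\theta-\theta_0\|^2)$, and $\phi$ is Lipschitz, so the bound follows.

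\textbf{(iii)} Define $D_t$ as in the proof of Lemma \ref{lem:lan}, with $p_{T,t}=f_{t,\theta_T}$ and $h=b's$. Let $\chi_t:=\psi_{t,\theta_T}(1+D_t/2)$. By (ii), $\E(\chi_t-\psi_t)^2\to0$ and $\E_t[\chi_t(1+D_t/2)]=0$. Therefore
\[
\psi_{t,\theta_T}-\psi_t=(\chi_t-\psi_t-\E_t\chi_t)-\tfrac12\E_t[\chi_tD_t]-\frac{\chi_tD_t}{2+D_t}.
\]
The normalized sum of the first term is $o_p(1)$ by (F2). We have $\E|T^{1/2}\chi_tD_t-\psi_th_t|\to0$ and $\max_t|D_t|=o_p(1)$. By (F1), each of the other two terms contributes $-\tau\ip{\psi}{h}/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:major}}]
For $x\in[0,1]$, let $Q_x$ be the weighted sum with squared means $\sigma_j(x)=(1-x)\nu_j^2+x\mu_j^2$. Use the Poisson representation of the noncentral chi-square law. Then $Q_x$ is distributed as $\sum\omega_j\zeta_j^2$ plus an independent compound Poisson variable, in which jumps with law $\omega_j\chi_2^2$ occur at rate $\sigma_j(x)/2$. The total rate is finite, so differentiation in the rates gives
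\[
\frac{d}{dx}\Pr(Q_x>c)=\frac12\sum_j(\mu_j^2-\nu_j^2)\pi_j
=\frac12\sum_k(\pi_k-\pi_{k+1})\sum_{j\le k}(\mu_j^2-\nu_j^2).
\]
Here $\pi_j:=\Pr(Q_x\le c<Q_x+\omega_j\chi_2^2)$, with $\chi^2_2$ independent of $Q_x$, and $\pi_j$ decreases to zero. The derivative is thus nonnegative. Since $\Pr(Q_x<c)>0$, we have $\pi_k>\pi_{k+1}$ whenever $\omega_k>\omega_{k+1}$. This happens for infinitely many $k$, which gives strictness.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:int}}]
If $m=0$, take $J$ empty. Otherwise, the intervals of mass $m$ are $(\Phi^{-1}(q),\Phi^{-1}(q+m))$ with $0\le q\le1-m$. Their first moment $\int_q^{q+m}\Phi^{-1}$ is continuous and strictly increasing in $q$. It ranges from the smallest to the largest value possible for functions of mass $m$, and these extremes are attained only by indicators of half-lines or of $\mathbb R$. So $q$ exists, is unique, and by compactness is continuous in $(m,m')$ for $m>0$. Continuity of $m\ind{z\in J}$ at $m=0$ is clear.

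If $J$ is empty or unbounded, $a$ equals its indicator a.e. If $J$ is bounded and $\mu\ne0$, let $\ell$ be the affine function that agrees with $e^{\mu z}$ at both endpoints. Then $e^{\mu z}-\ell(z)$ is negative in $J$ and positive outside its closure, so it has the sign of $a(z)-\ind{z\in J}$ wherever the latter is nonzero. Integrate the product with respect to $\Phi$. The term with $\ell$ vanishes because the moments match, and the claims follow.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:exp}}]
By contiguity and (F3), it suffices to work under $P_0$ with $\theta_T$ in place of $\hat\theta_T$. By Lemma \ref{lem:basic}(ii) and (F1), $\ip{\psi}{\psi'}_n\to_p\ip{\psi}{\psi'}$ for any two scores or averaged test functions.

We show by induction that, with probability tending to one, step $j$ selects the same function as in the population. Suppose this holds for the earlier steps. The Gram matrix of the scores and the selected functions then has a nonsingular limit. So the residual norm of each fixed candidate converges to its population value. If that value is positive, the candidate passes the threshold.

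If it is zero, the candidate at $\theta_0$ equals a.s.\ a fixed linear combination of the scores and the selected functions. Its squared pilot residual is at most the squared pilot norm of its difference from that combination at $\theta_T$. By Lemma \ref{lem:basic}(ii), the latter has expectation $O(T^{-\kappa/2}+n^{-1})=o(1/\log n)$, where $n^{-1}$ accounts for the initial terms set to zero. So the candidate is discarded with probability tending to one. Only finitely many candidates precede the population choice, which completes the induction.

Thus $\hat g_j$ is, with probability tending to one, a combination of a fixed finite set of functions, and its coefficients converge to those of $g_j$. Lemma \ref{lem:basic}(iii) and $n/T\to0$ give
\[
T^{-1/2}\sum_{t>n}\hat g_{j,t}=W_T(g_j)-\ip{g_j}{b's}+o_p(1)=W_T(g_j)+o_p(1).
\]

It remains to check (\ref{eq:guard}). Write $|x|_T^2:=T^{-1}\sum_{t>n}\sum_kx_t(k)^2$ and $\tilde r_t:=r_{t,\theta_T}$. By Lemma \ref{lem:basic}(ii), $|\hat g_j\tilde r-g_jr|_T$ and $|\tilde r-r|_T$ are $o_p(1)$. So the first sum in (\ref{eq:guard}) tends to one. Let $\iota_t(k):=\ind{|\hat g_{j,t}(k)|>T^{1/2}}$. Then $|\iota\tilde r|_T^2\le T^{-1}|\hat g_j\tilde r|_T^2=o_p(1)$, and so $|\iota r|_T=o_p(1)$. For any $M$,
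\[
|\iota\hat g_j\tilde r|_T\le o_p(1)+M|\iota r|_T+\big|g_j\ind{|g_j|>M}r\big|_T .
\]
The square of the last term converges to $\E[g_{j,t}^2\ind{|g_{j,t}|>M}]$, which is small for large $M$. Hence the second sum in (\ref{eq:guard}) tends to zero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
\textbf{(i)} By Lemmas \ref{lem:lan} and \ref{lem:exp}, the $Z_{jT}$ converge in finite-dimensional distribution to $\zeta_j+\mu_j$. The limit series converge a.s.\ because $\sum\mu_j^2\le\|h\|^2$. We need to show that the tails of the two sample series are negligible.

Compute the components at $\theta_T$ and work under $P_{\theta_T}$. The coefficients of $\hat g_j$ are then $\Omega_n$-measurable. By Lemma \ref{lem:basic}(ii), the variables $x_t:=T^{-1/2}\hat g_{j,t}$, $t>n$, have conditional mean zero. Multiply $x_t$ by the indicator that both sums in (\ref{eq:guard}), accumulated up to and including time $t$, are within their bounds. This indicator is $\Omega_t$-measurable. The resulting martingale has a terminal value $M_j$ with $|Z_{jT}|\le|M_j|$ and $\E_{\theta_T}M_j^2\le2$. Therefore
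\begin{equation}\label{eq:tail1}
\E_{\theta_T}\sum_{j>J}\omega_jZ_{jT}^2\le2\sum_{j>J}\omega_j .
\end{equation}

Split each increment according to whether $|x_t|\le1$, and center both parts conditionally. This gives $M_j=M_j'+M_j''$. The martingale $M_j'$ has increments bounded by $2$ and predictable variation at most $2$, so Rosenthal's inequality gives $\E_{\theta_T}(M_j')^4\le C$, with $C$ universal. The second bound in (\ref{eq:guard}) gives $\E_{\theta_T}(M_j'')^2\le1/j$. Hence
\[
\E_{\theta_T}\max_{2^l\le j<2^{l+1}}|Z_{jT}|\le(C2^l)^{1/4}+1 .
\]
Tent functions of the same level do not overlap, so
\begin{equation}\label{eq:tail2}
\E_{\theta_T}\sup_u\Big|\sum_{j\ge2^L}Z_{jT}\Lambda_j(u)\Big|\le\sum_{l\ge L}2^{-l/2}\{(C2^l)^{1/4}+1\}.
\end{equation}

The bounds (\ref{eq:tail1}) and (\ref{eq:tail2}) do not depend on $T$ and vanish as $J,L\to\infty$. So along any sequences $J_T,L_T\to\infty$, both tails are $o_p(1)$ under $P_{\theta_T}$. By contiguity this holds under $P_0$. By (F3) it holds at $\hat\theta_T$, and by contiguity again it holds under $H_{1T}(h)$. Since the sequences are arbitrary, the tails are uniformly small in probability, and (i) follows.

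\textbf{(ii)} The basis property follows from (\ref{eq:flag}) and Lemma \ref{lem:basic}(i). If $h\notin\cS$, then some $\mu_j\ne0$, and Lemma \ref{lem:major} applies with $\nu=0$.

\textbf{(iii)} Under $P_{\theta_T}$, the $\bar d_{i,t,\theta_T}$ are martingale differences bounded by one. So $\Delta_T$ computed at $\theta_T$ has expectation at most one. Contiguity and (F3) give $\Delta_T/\log T=o_p(1)$ under $H_{1T}(h)$.

Now let the data follow a stationary ergodic law that violates $H_0$, and take expectations under it. Each $\bar d_{i,t,\theta}$ is bounded and continuous on the compact set $\Theta$, so the ergodic theorem holds uniformly in $\theta$. Consequently, a.s.,
\[
\liminf_T\frac{\Delta_T}{T}\ge\min_{\theta\in\Theta}\sum_i2^{-i}(\E\bar d_{i,t,\theta})^2 .
\]
The function being minimized is continuous, and it is positive by Lemma \ref{lem:basic}(i).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:quad}}]
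Let $\nu_j:=\ip{h}{\xi_j}$. Under $P_0$, $\E\sum_{j>J}\omega_jW_T(\xi_j)^2=\sum_{j>J}\omega_j$. Together with Lemma \ref{lem:lan}, this gives $Q_T^r\to_d\sum_j\omega_j(\zeta_j+\nu_j)^2$ under $H_{1T}(h)$.

Fix $k$ and let $v:=\sum_{j\le k}\nu_j\xi_j$. By (\ref{eq:flag}), $\bar v$ lies in $\cS\oplus\operatorname{span}(g_1,\ldots,g_k)$. Either $h\perp\cS$, or $v\perp\cS$ and hence $\bar v\perp\cS$. In both cases the component of $\bar v$ in $\cS$ does not contribute to $\ip{h}{\bar v}$. Since $h\in\cH$,
\[
\|v\|^2=\sum_{j\le k}\nu_j^2=\ip{h}{v}=\ip{h}{\bar v}=\sum_{j\le k}\mu_j\ip{g_j}{\bar v}
\le\Big(\sum_{j\le k}\mu_j^2\Big)^{1/2}\|\bar v\| .
\]
As $\|\bar v\|\le\|v\|$, we get $\sum_{j\le k}\mu_j^2\ge\sum_{j\le k}\nu_j^2$. Under the conditions for strictness, $v\ne0$ and $\|\bar v\|<\|v\|$ for all large $k$. Apply Theorem \ref{thm:main}(i) and Lemma \ref{lem:major}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:all}}]
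\textbf{The limit experiment.} Let $W$ be the Gaussian process of Lemma \ref{lem:lan} restricted to $\cH$, and let $\E_h$ refer to its law. The laws for different $h$ are equivalent. Put $S(u)=W(\bar\xi_u)$ and $Z_j=W(g_j)$. Both $S$ and $N$ have tight versions, since their covariances are dominated by that of the tight limit of $\hat R_T$.

For $h=0$, the cdf of $\eta(S+N)$ is log-concave (Borell, 1974) and positive on $(0,\infty)$. So $\Pr(\eta(S+N)\le c)>0$, and there is no atom at $c$. Define
\[
a:=\Pr\{\eta(S+N)\le c\mid W\},\qquad
a_j(z):=\Pr\{\eta(S+N+(z-Z_j)\beta_j)\le c\mid W\}.
\]
Define $m_j$, $m_j'$ and $J_j$ from $a_j$ as in Lemma \ref{lem:int}, and let
\[
A:=a+\sum_j2^{-j}m_j(\ind{Z_j\in J_j}-a).
\]
The function $a_j(\cdot)$ depends on $W$ only through $S-Z_j\beta_j$, which is independent of $Z_j\sim N(\mu_j,1)$. Also $a=a_j(Z_j)$.

\textbf{Convergence.} Take $L$ independent copies of the jitter sequence. By Assumption \ref{as:rand}(A) and Lemma \ref{lem:lan}, the corresponding copies of $\hat R_T$ converge under $H_{1T}(h)$ to $S+N_1,\ldots,S+N_L$, where the $N_l$ are independent copies of $N$. The convergence is joint with that of the $Z_{jT}$.

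By Lemma \ref{lem:basic}(iii) and the proof of Lemma \ref{lem:exp}, $Z_{0T}$ equals its version with $g_1$ in place of $\hat g_1$, up to $o_p(1)$. That version has zero limiting covariance with every $W_T(\xi)$, including $W_T(h)$. So $Z_{0T}$ converges, jointly with the above, to an independent standard normal variable.

Let $\zeta_1,\ldots,\zeta_L$ be further independent standard normal variables. Approximate $a_T$, $m_{jT}$ and $m_{jT}':=\int za_{jT}(z)\,d\Phi(z)$ by Monte Carlo averages over the $L$ copies, using $z=\zeta_l$ in the $l$th copy. The mean squared errors are at most $1/L$ for every $T$, and also in the limit experiment.

When $h=0$, each $\eta(S+N_l+(\zeta_l-Z_j)\beta_j)$ has the law of $\eta(S+N)$. It therefore has no atom at $c$, and the same holds for every $h$. So for fixed $L$ the Monte Carlo averages converge by the continuous mapping theorem. Letting $L\to\infty$, we obtain the joint convergence of $Z_{0T}$, $a_T$ and finitely many triples $(Z_{jT},m_{jT},m_{jT}')$.

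Since $Z_j$ is independent of $J_j$, it is a.s.\ not an endpoint of $J_j$. The continuity in Lemma \ref{lem:int} and the summability of $2^{-j}$ give $A_T\to_dA$, jointly with $Z_{0T}$. The limit of $2\Phi(|Z_{0T}|)-1$ is uniform and independent of $A$. The limiting acceptance probabilities of the rearranged and randomized tests are thus $\E_hA$ and $\E_ha$.

\textbf{Comparison.} Integrating first over $Z_j$,
\[
\E_ha-\E_hA=\sum_j2^{-j}\,\E_h\Big[m_j\int\left(a_j(z)-\ind{z\in J_j}\right)d\Phi(z-\mu_j)\Big].
\]
By Lemma \ref{lem:int} all terms are nonnegative. They all vanish if $h\in\cS$, because then every $\mu_j=0$.

If $h\notin\cS$, some $\mu_j\ne0$ by Theorem \ref{thm:main}(ii). Since the noise matters, $\eta(N)$ dominates the absolute value of a nondegenerate normal variable, so it is unbounded and $a<1$ a.s. Also $a>0$ with positive probability, since $\E_0a>0$. As $a=a_j(Z_j)$, Fubini's theorem shows that, with positive probability, $0<a_j(\cdot)<1$ on a set of positive measure. On that event $m_j>0$ and the integral is strictly positive. Hence $\E_hA<\E_ha$.
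\end{proof}

\subsection{Checking the assumptions}

We verify the smoothness in Assumption \ref{as:model}(B) for the two examples, taking the usual identification condition as given.

In Example 1, $r_{t,\theta}(k)$ is a function of the index and the thresholds. Its first and second derivatives are bounded as long as the thresholds stay in a compact set of strictly increasing vectors. So (B) holds with $\kappa=2$ if $\E\|X_t\|^4<\infty$. Basu and de Jong (2007) give conditions for stationarity and ergodicity.

In Example 2, the square roots of the Poisson probabilities with means $v^2$ and $v'^2$ have inner product $\exp\{-(v-v')^2/2\}$ in $\ell_2$. As a curve in $v$, they therefore have first and second derivatives of constant norm. So (B) holds with $\kappa=2$ if $v_t(\theta)=\lambda_t(\theta)^{1/2}$ satisfies $\E\sup_\theta(\|\dot v_t\|^4+\|\ddot v_t\|^2)<\infty$ locally. Now
\[
\lambda_t(\theta)=\frac{\alpha_0}{1-\alpha_1}+\rho\sum_{i\ge0}\alpha_1^iY^*_{t-1-i}
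\]
is bounded away from zero near $\theta_0$, and its derivatives are dominated by a constant plus geometrically weighted sums of past counts. The stationary solution has all moments (Ferland, Latour and Oraichi, 2006) and is ergodic (Neumann, 2011). Thus (B) holds, and Lemma \ref{lem:lan} supplies the LLN under the local alternatives (\ref{eq:dqm}).

Finally, we verify Assumption \ref{as:rand}(C) for $R_{1T}$ and $R_{2T}$ with maximum likelihood estimates. In this case $\xi_u$ is $\xi_u^0$ plus a linear combination of the scores, where $\xi^0_u$ is $\ind{U_t^r\le u}-u$ or (\ref{eq:xi0}). Hence $\beta_j(u)=\ip{\bar\xi^0_u}{g_j}$, and we take $\hat\beta_j(u):=\ip{\bar\xi_u^0}{\hat g_j}_n$. Since $I_{t,\theta}(u)$ is bounded and continuous in $\theta$, (F1) and (F3) give pointwise consistency. Moreover,
\[
|\hat\beta_j(u)-\hat\beta_j(v)|^2\le\|\bar\xi_u^0-\bar\xi_v^0\|_n^2 .
\]
For $R_{1T}$ the right side is at most $|u-v|$. For $R_{2T}$ it is at most a constant times
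\[
\|u-v\|+\frac1n\sum_{t\le n}\big|I_{t-1,\hat\theta_T}(u_2)-I_{t-1,\hat\theta_T}(v_2)\big| .
\]
By monotonicity of $I_{t,\theta}$, the last average is $|u_2-v_2|+o_p(1)$ uniformly. This equicontinuity makes the convergence uniform in $u$.

\end{document}
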